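# A short proof of the classification of one-dimensional groups definable in the $p$-adics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Acosta's classification of the one-dimensional groups definable in a saturated $p$-adically closed field. A Galois trace and an elementary limit replace the stabilizer theorem. One lemma on difference sets replaces the case-by-case classification of type-definable subgroups. No cell decomposition or logic topology is used.

## 1. Introduction

Let $K$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $\mathbb Q_p$, where $p$ is any prime. Write $v$ for its valuation, $\Gamma\supseteq\mathbb Z$ for its value group and $\mathcal O$ for its valuation ring. As in [1], we take the extension in a language that also names Tate's power series, so that the Tate curves $E_q$ and their parametrisations make sense over $K$. The monster model of [1] is such a field. *Definable* always means definable with parameters in the field language.

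We use the following notation.

- $P_n$ is the group of nonzero $n$-th powers, and $U_\alpha=\{x:v(x-1)\ge\alpha\}$.
- For $v(a)>0$, put $O(a)=\{x\in K^\times:|v(x)|\le jv(a)\text{ for some }j\in\mathbb N\}$ and $O(a)^n=O(a)\cap P_n$. The quotient $O(a)^n/\langle a^n\rangle$ is a definable group with universe $\{x\in P_n:0\le v(x)<nv(a)\}$.
- For a nonsquare $d\in\mathbb Z_p$, $F_\alpha$ is the subgroup of the torus $X^2-dY^2=1$ given by $v(X-1),v(Y)\ge\alpha$.
- For an elliptic curve $E$ in minimal Weierstrass form, $E_{1,\alpha}$ consists of $0$ and the points with $v(X)<0$ and $v(X/Y)\ge\alpha$.
- For a Tate curve $E=E_q$, $O_E$ is the group $O(q)$ with the definable structure it inherits as a cover of $E(K)$; see §4.2. For $b\in O_E$, $O_E(b)$ is $O(b)$ with this structure.

**Theorem.** *Every one-dimensional group $G$ definable in $K$ has a definable subgroup of finite index that is definably isomorphic to one of the following:*

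1. $(K,+)$;
2. $(\mathcal O,+)$;
3. $P_n$;
4. $U_\alpha$;
5. $O(a)^n/\langle a^n\rangle$, *with* $v(a)>\mathbb Z$;
6. $F_\alpha$;
7. $E_{1,\alpha}$, *with $E$ an elliptic curve;*
8. $O_E(b)^n/\langle b^n\rangle$, *with $E$ a Tate curve and* $v(b)>\mathbb Z$.

### Previous work

Acosta [1, Proposition 8.1] proved this up to a quotient by a finite subgroup. Acosta and Hils [2] treated other valued fields by the same strategy, streamlined parts of the argument, and showed that the finite quotient is unnecessary in the $p$-adic case.

Both papers start from the algebraization theorem of Montenegro, Onshuus and Simon [9, Theorem 2.19], which rests on a stabilizer theorem and on f-generic types. They then describe the type-definable subgroups of each one-dimensional algebraic group. The related result of Johnson and Yao on abelian groups defined over $\mathbb Q_p$ [7, Corollary 4.3] also uses that algebraization theorem.

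### What is new

The statement is known, and the contribution is the proof. The table compares it with the arXiv version of [1].

| In [1] | Here |
|---|---|
| Amenability and the algebraization theorem of [9] | A trace and a limit (Propositions 2 and 3) |
| Classification of the type-definable subgroups of $\Gamma$, $K$, $K^\times$, tori and elliptic curves, using three cell decomposition theorems, a cross-section and $p$-valued Lie groups | One statement about difference sets, derived from quantifier elimination (Lemmas 4 and 5) |
| Logic topology, an open mapping theorem, and descent from the analytic language | Division with remainder (§6) and an explicit formula (§4.2) |

No result of [1], [2] or [9] is used. The only structure theorem on $p$-adic definable groups that we quote is the local one, (B) below, on which [1] also depends through [11]. It concerns only a neighbourhood of the identity, so it cannot distinguish types 3, 4 and 5, for example.

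Several ideas are borrowed. Lemma 1 is the argument of Pillay and Yao [11]. Summing over conjugates is Abel's device from the theory of abelian integrals. The limit in Proposition 3 is the usual homogenisation of a quasimorphism [4]. The last step, extending a local homomorphism and finding a cyclic kernel, follows the plan of [1].

## 2. Quoted facts and conventions

**(A) Model theory of $K$.**

- Every definable subset of $K$ is a Boolean combination of sets $\{x:R(x)\in P_n\}$ with $R$ a polynomial [8].
- An element of $K$ is definable over a subfield if and only if it is algebraic over it. Dimension is computed by transcendence degree, and the finite sets in a definable family have bounded size [5], [6, §2].
- $K$ is NIP [3]. So, by the Baldwin–Saxl lemma [14], an intersection of uniformly definable subgroups of uniformly bounded finite index is a finite subintersection.
- By transfer from $\mathbb Q_p$, each $P_n$ has finite index in $K^\times$ and contains $U_k$ for some integer $k\ge1$. A nonempty definable subset of $\Gamma$ that is bounded below (above) has a least (greatest) element.

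**(B) Local structure** ([6], [10]; see [11, Facts 1.1, 1.2 and Remark 1.3(ii)] for $K$). A one-dimensional definable group $G$ is a one-dimensional definable manifold and a topological group. There are a connected one-dimensional algebraic group $H$ over $K$, a definable open neighbourhood $V$ of the identity in $G$, and a definable injection $\lambda:V\to H(K)$ such that
$$\lambda(gh)=\lambda(g)+\lambda(h)\qquad\text{whenever }g,h,gh\in V.$$
The group $H$ is commutative, and we always write it additively.

A definable subset of $G^n$ has dimension $n$ exactly when it has interior. Hence a definable set is a neighbourhood of each of its points that is generic in $G^n$ over the parameters. Also, a locally constant definable map from an open subset of $G^n$ to $K^N$ has finite image, since all its nonempty fibres have dimension $n$.

**(C) Algebraic groups.** A connected one-dimensional algebraic group over $K$ is $\mathbb G_a$, $\mathbb G_m$, a torus $X^2-dY^2=1$ with $d$ a nonsquare, or an elliptic curve. Every square class of $K^\times$ meets $\mathbb Z_p$, so we may take $d\in\mathbb Z_p$. The textbook facts we need about elliptic curves are stated in §4.

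**Conventions.** A subgroup is *large* if its index is at most $2^{\aleph_0}$. Countable intersections of large subgroups are large. A set is *type-definable* if it is a countable intersection of definable sets. Saturation has the following consequences.

- Infinite definable sets have more than $2^{\aleph_0}$ elements.
- If a definable subset of $G$ contains a large subgroup, finitely many of its translates cover $G$.
- Taking images under a definable map commutes with decreasing countable intersections of definable sets.

## 3. From a local homomorphism to a large subgroup

Fix $G,H,V,\lambda$ as in (B).

**Lemma 1.** *$G$ has a definable abelian subgroup of finite index.*

*Proof.* Let $Z$ be the set of elements with infinite centraliser. Since $\lambda$ is injective, elements near the identity commute, so $Z$ is infinite.

For $g\in Z$ the centraliser $C_G(g)$ is open. So $h\mapsto hgh^{-1}$ is locally constant and has finite image, of size bounded independently of $g$. By Baldwin–Saxl, $C_G(Z)$ is definable and has finite index. Its elements centralise the infinite set $Z$, so $C_G(Z)\subseteq Z$. Thus $C_G(Z)$ is abelian. ∎

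This subgroup is open. We replace $G$ by it and write $G$ additively.

**Proposition 2.** *There is a definable finite-to-one map $f:G\to H(K)$ whose defect*
$$\partial(g,h)=f(g+h)-f(g)-f(h)$$
*takes only finitely many values.*

*Proof.* Let $M$ be a countable elementary subfield of $K$ over which all the data are defined. Say that $f:G\to H(K)$ has *slope $m$ at $g$* if
$$f(g+\varepsilon)=f(g)+m\lambda(\varepsilon)\quad\text{for all $\varepsilon$ near }0.$$
If $f$ is $M$-definable, the set of such $g$ is $M$-definable. It is open because $\lambda$ is a local homomorphism.

*Claim. For each $g\in G$, some $M$-definable map has a positive integer slope at $g$.*

If $g\in G(M)$, take $g'\mapsto\lambda(g'-g)$, extended by $0$. Otherwise $\dim(g/M)=1$. The pairs $(c,h)$ with $g-c,\ c-h,\ g-h\in V$ form a nonempty open subset of $G^2$. Choose one of dimension $2$ over $M(g)$. Then
$$\lambda(g-h)=y+z,\qquad\text{where } y=\lambda(g-c),\quad z=\lambda(c-h).$$

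We first remove $c$ by specialising it. Work in the algebraic closure $\overline K$. The point $y$ is algebraic over $M(g,c)$, and $z$ is algebraic over $M(h,c)$. Witness this by formulas $\chi(y,g,c)$ and $\chi'(z,h,c)$ of $\overline K$, with parameters in $M$, that have finitely many solutions in the first variable for all values of the others. Consider the following condition on $c'$:
$$\exists y',z'\in H(\overline K)\ \ \big[\chi(y',g,c')\wedge\chi'(z',h,c')\wedge y'+z'=\lambda(g-h)\big].$$
It is constructible over $\overline{M(g,h)}$, and it holds at $c$, which is not algebraic over that field. The locus of $c$ over $\overline M$ is an irreducible curve, so the condition holds at all but finitely many of its points. In particular it holds at an $\overline M$-point. We obtain
$$\lambda(g-h)=y'+z',\qquad y'\in H(\overline{M(g)}),\quad z'\in H(\overline{M(h)}).$$

Now take a finite Galois extension of $K$, of degree $m$, over which $y'$ and $z'$ are rational. Summing in $H$ over its Galois group gives
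$$m\lambda(g-h)=\operatorname{Tr}y'+\operatorname{Tr}z'.$$
The point $\operatorname{Tr}y'$ lies in $H(K)$ and is algebraic over $M(g)$. By (A) it equals $f(g)$ for some $M$-definable map $f$. Likewise $\operatorname{Tr}z'$ is definable over $M(h)$. Since $g$ is generic over $M(h)$, the identity
$$m\lambda(g'-h)=f(g')+\operatorname{Tr}z'$$
holds for all $g'$ near $g$. So $f$ has slope $m$ at $g$, proving the claim.

By saturation, $G$ is covered by finitely many definable open sets $V_i$, on each of which a definable map $f_i$ has a constant positive slope. Replacing the $f_i$ by integer multiples, we make all these slopes equal to one integer $m$.

Each function $f_k(g+h)-f_i(g)-f_j(h)$ is then locally constant on the open set where $g\in V_i$, $h\in V_j$ and $g+h\in V_k$. So it takes finitely many values there.

Each $f_i$ is finite-to-one on $V_i$. Indeed, an infinite fibre would have interior, forcing $m\lambda$ to vanish near $0$. This is impossible because $\lambda$ is injective and $H$ has finite $m$-torsion.

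Put $f(g)=f_i(g)$ for the least $i$ with $g\in V_i$. ∎

**Proposition 3.** *There are a large type-definable subgroup $T\le G$ and a definable finite-to-one map $\varphi:G\to H(K)$ whose restriction to $T$ is a homomorphism.*

*Proof.* Take $f$ from Proposition 2. The values of $\partial$ generate a finitely generated group $\Lambda\le H(K)$. After multiplying $f$ by a positive integer, $\Lambda$ is torsion-free. Identify it with $\mathbb Z^\ell\subset\mathbb R^\ell$, use the maximum norm, and let $C$ bound $\|\partial\|$.

Put $D_n(g)=f(ng)-nf(g)$ for $n\ge1$. By induction $D_n(g)\in\Lambda$ and $\|D_n(g)\|\le nC$. So $D_n$ is a definable map with finitely many values. From $D_{nk}(g)=D_k(ng)+kD_n(g)$ we get
$$\left\|\frac{D_{nk}(g)}{nk}-\frac{D_n(g)}n\right\|\le\frac Cn .$$
Hence $D_n(g)/n$ is a Cauchy sequence, and its limit $\tau(g)\in\mathbb R^\ell$ satisfies $\|\tau(g)-D_n(g)/n\|\le C/n$. Moreover,
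$$D_n(g+h)-D_n(g)-D_n(h)=\partial(ng,nh)-n\,\partial(g,h).$$
Dividing by $n$ and passing to the limit gives
$$\tau(g+h)-\tau(g)-\tau(h)=-\partial(g,h).$$
So $\tau$ induces a homomorphism $G\to\mathbb R^\ell/\mathbb Z^\ell$. Its kernel $T$ is large, and $f+\tau:T\to H(K)$ is a homomorphism.

The group $T$ is cut out by the definable conditions $\operatorname{dist}(D_n(g)/n,\Lambda)\le C/n$, for $n\ge1$. Finally, fix $n>2C$ and choose a nearest point of $\Lambda$ for each of the finitely many values of $D_n/n$. Let $\varphi(g)$ be $f(g)$ plus the point chosen for $D_n(g)/n$. Then $\varphi$ is definable and finite-to-one, and it equals $f+\tau$ on $T$. ∎

## 4. Coordinates on $H(K)$

### 4.1. Balls

We choose a definable subgroup $B\le H(K)$ and a definable injection $t:B\to K$ with $t(0)=0$. Put $\nu(x)=v(t(x))$ and $B_\alpha=\{x\in B:\nu(x)\ge\alpha\}$.

For $\mathbb G_a$, take $B=K$ and $t=\mathrm{id}$, and allow all $\alpha\in\Gamma$. Each $B_\alpha$ is then definably isomorphic to $\mathcal O$. In the other cases we allow only $\alpha\ge2$, and take $B=B_2$ as in the table.

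| $H$ | $t$ | Group law in $t$ | $B_\alpha$ |
|---|---|---|---|
| $\mathbb G_m$ | $x-1$ | $t+t'+tt'$ | $U_\alpha$ |
| $X^2-dY^2=1$ | $Y/(1+X)$ | $(t+t')/(1+dtt')$ | $F_{\alpha+v(2)}$ |
| elliptic curve | $-X/Y$ | its formal group [12, VII.2.2] | $E_{1,\alpha}$ |

For the torus, the entries follow from $X+Y\sqrt d=(1+t\sqrt d)/(1-t\sqrt d)$.

Over $\mathbb Q_p$, each law in the table lies in $t+t'+tt'\,\mathbb Z_p[[t,t']]$. Consequently, in all four cases,
$$v\big(t(x+z)-t(x)\big)=\nu(z),\qquad \nu(jx)=\nu(x)+v(j)\qquad(x,z\in B,\ j\ge1).\tag{1}$$
For the second identity it suffices to take $j$ prime and use $t(jx)\equiv jt(x)\pmod{t(x)^2}$. The identities (1) are first-order, uniformly in the coefficients of $H$, so they hold over $K$. They show that the $B_\alpha$ are torsion-free groups with $[B_\alpha:B_{\alpha+1}]\le p$.

*The group $B$ has finite index in $H(K)$ unless $H$ is $\mathbb G_m$ or is isomorphic to a Tate curve.* For the torus, this holds because its group of $\mathbb Q_p$-points is compact. For an elliptic curve over $\mathbb Q_p$, the index is at most $4p(2p+1)$ unless the reduction is split multiplicative [12, VII.2.1, VII.2.2, VII.6.1]. In the latter case the curve is isomorphic to some $E_q$ [13, V.5.3]. This dichotomy transfers to $K$. For a Tate curve we always use Tate's equation $E_q$, which is minimal.

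### 4.2. Tate curves

Let $E=E_q$ and $\delta=v(q)>0$. Over $\mathbb Q_p$, Tate's isomorphism $\mathbb Q_p^\times/q^{\mathbb Z}\to E(\mathbb Q_p)$ is given by
$$X=\sum_{j\in\mathbb Z}\frac{q^ju}{(1-q^ju)^2}-2s,\qquad Y=\sum_{j\in\mathbb Z}\frac{(q^ju)^2}{(1-q^ju)^3}+s,$$
where $s=s(q)\in q\mathbb Z_p$ [13, V.3.1]. Transfer it to $K$ on the domain $0\le v(u)<\delta$, and extend periodically. This gives a surjective homomorphism $\pi:O(q)\to E(K)$ with kernel $q^{\mathbb Z}$.

Let $u\neq1$ and $0\le r=v(u)<\delta$, and put $w=q/u$. Modulo $q\mathcal O$ only the terms $j=0,-1$ survive, so
$$X\equiv\frac{u}{(1-u)^2}+\frac{w}{(1-w)^2},\qquad Y\equiv\frac{u^2}{(1-u)^3}-\frac{w}{(1-w)^3},\qquad X+Y\equiv\frac{u}{(1-u)^3}-\frac{w^2}{(1-w)^3}.$$
Comparing valuations gives three facts.

**(T1)** *$r$ is a definable function of $\pi(u)$.* Indeed, $r=0$ exactly when $v(X)\le0$. If $0<2r\le\delta$, then $r=v(X+Y)\le v(Y)$. If $2r>\delta$, then $\delta-r=v(Y)<v(X+Y)$.

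**(T2)** *$\pi(U_2)\subseteq B$.* For $u\in U_2\setminus\{1\}$ we have $v(X)=-2v(1-u)$ and $v(Y)=-3v(1-u)$.

**(T3)** *On the annulus $0<2r<\delta$, we have $v(X/u-1)\ge\min(r,\delta-2r)$, and $u\mapsto X$ is injective.* Injectivity holds because $X$ determines $\pi(u)$ up to sign.

The group $O(q)$ is the disjoint union of the pieces $j\delta\le v(u)<(j+1)\delta$, for $j\in\mathbb Z$. Identify each piece with the definable set $E(K)$ by $\pi$, and call the result $O_E$. By (T1), $v$ is definable on each piece. An element $u$ is determined by the pair $(\pi(u),v(u))$, so the group operations are definable on any finite union of pieces. This agrees with the group $O_E$ of [1, §7], where the same pieces are definable and map definably and bijectively onto $E(K)$.

### 4.3. Standard sets

For a Tate curve, put
$$o(q)=\{u:j|v(u)|<\delta\text{ for all }j\in\mathbb N\},\qquad H^\flat=\pi(o(q))\cong o(q).$$
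In all other cases put $H^\flat=H(K)$.

*The group $H^\flat$ is type-definable, is large in $H(K)$, and has finite torsion.* For a Tate curve, type-definability follows from (T1). Largeness holds because the standard part of $v(u)/\delta$ embeds $O(q)/o(q)$ in $\mathbb R$. In every case, $H^\flat$ either embeds in $K^\times$ or has a torsion-free subgroup of finite index, so its torsion is finite.

For $H=\mathbb G_m$, let $\pi:K^\times\to H(K)$ be the identity. Write
$$A(n,\gamma)=\{u\in P_n:|v(u)|\le\gamma\}.$$
The following definable subsets of $H(K)$ are called *standard*:

- the groups $B_\alpha$, the group $K$ when $H=\mathbb G_a$, and the groups $P_n$ when $H=\mathbb G_m$;
- the sets $\pi(A(n,\gamma))$ with $\gamma>\mathbb Z$, when $H=\mathbb G_m$, or when $H$ is a Tate curve and $2\gamma<\delta$.

Standard sets of the first kind are groups of types 1–4, 6 and 7 in the theorem.

## 5. Difference sets

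Call $S\subseteq K$ *tame* if there are $n\ge1$ and a finite set $\Sigma\subset\Gamma$ with the following property. Whenever $x,y\in K^\times$, $x/y\in P_n$, and the closed interval between $v(x)$ and $v(y)$ misses $\Sigma$, we have $x\in S\iff y\in S$.

**Lemma 4.**

(a) *Every definable subset of $K$ is tame.*

(b) *If $E$ is a Tate curve and $S\subseteq E(K)$ is definable, then $\widehat S=\{u:0<2v(u)<\delta,\ \pi(u)\in S\}$ is tame.*

*Proof.* (a) Tame sets form a Boolean algebra, so it suffices to treat $\{x:R(x)\in P_n\}$ with $R=\sum a_ix^i\ne0$. Choose $k$ with $U_k\subseteq P_n$. Let $\Sigma$ be the finite set of $r\in\Gamma$ at which two of the quantities $v(a_i)+ir$, for $a_i\ne0$, differ by at most $k+\deg R$.

Such a difference changes by at most $\deg R$ when $r$ increases by $1$. So on an interval missing $\Sigma$, these quantities keep their order and stay more than $k$ apart. One monomial therefore dominates on the whole interval, and there $R(x)\in a_ix^iU_k\subseteq a_ix^iP_n$. This proves (a).

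(b) Let $X(u)$ be the first coordinate of $\pi(u)$. By (T1) the set $X(\widehat S)$ is definable, so it is tame, with data $n,\Sigma$. Choose $k$ with $U_k\subseteq P_n$, and add to $\Sigma$ the finitely many $r$ with $|r|\le k$ or $|\delta-2r|\le k$.

An interval missing $\Sigma$ now lies entirely outside or entirely inside the range $0<2r<\delta$. In the first case $\widehat S$ has no points over it. In the second case (T3) gives $X(u)\in uU_k$, and $u\in\widehat S\iff X(u)\in X(\widehat S)$. So $\widehat S$ is tame. ∎

**Lemma 5.** *Let $L\le H^\flat$ be a subgroup with more than $2^{\aleph_0}$ elements, and let $m\ge1$. Let $S\subseteq H(K)$ be a definable set containing $mL=\{mx:x\in L\}$. Then $S-S$ contains a standard set $W$ that contains a large subgroup of $L$.*

*Proof.* In both cases below we pass to a multiple of a given element in order to avoid $\Sigma$.

*Case 1: $L\cap B$ is large in $L$.* We may assume $L\le B$. Let $n,\Sigma$ witness that $t(S\cap B)$ is tame, and choose $k$ with $U_k\subseteq P_n$.

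Let $0\ne x\in L$. By (1), one of the elements $y=p^jmx\in S$, for $0\le j\le|\Sigma|$, has $\nu(y)\notin\Sigma$. If $z\in B_{\nu(y)+k}$, then (1) gives $t(y+z)\in t(y)U_k$, so $y+z\in S$. Hence
$$B_{\nu(x)+N}\subseteq S-S,\qquad\text{where } N=k+|\Sigma|+v(m)\text{ does not depend on }x.$$
If $H=\mathbb G_a$ and $S-S=K$, take $W=K$. Otherwise there is a least allowed $\alpha$ with $B_\alpha\subseteq S-S$. Then $\nu(x)\ge\alpha-N$ for all $x\in L$, so $[L:L\cap B_\alpha]\le p^N$. Take $W=B_\alpha$.

*Case 2: $L\cap B$ is not large in $L$.* Then $H$ is $\mathbb G_m$ or a Tate curve. For $\mathbb G_m$, put $\widehat L=L$ and $\widehat S=S$. For a Tate curve, let $\widehat L$ be the preimage of $L$ in $o(q)$, and take $\widehat S$ from Lemma 4(b). Let $n,\Sigma$ witness that $\widehat S$ is tame.

Some element of $\widehat L$ has valuation greater than $\mathbb Z$. Otherwise $\widehat L\cap U_2$ would have countable index in $\widehat L$, and $\pi(U_2)\subseteq B$ would put us in Case 1.

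Let $u\in\widehat L$ with $r=v(u)>0$. Since $\Sigma$ is finite, there is a multiple $j\ge2$ of $m$ such that $[(j-1)r,(j+1)r]$ misses $\Sigma$. We have $u^j\in\widehat S$, so tameness gives $u^jA(n,r)\subseteq\widehat S$. Therefore
$$\pi(A(n,r))\subseteq S-S.$$

Consider the definable set of all $\gamma\ge 0$ with $\pi(A(n,\gamma))\subseteq S-S$, subject to $2\gamma<\delta$ in the Tate case. It contains every positive element of $v(\widehat L)$. If it is unbounded, then $H=\mathbb G_m$, and we take $W=P_n$. Otherwise it has a greatest element $\gamma>\mathbb Z$, and we take $W=\pi(A(n,\gamma))$. Either way $W$ contains $\pi(\widehat L\cap P_n)$, which has finite index in $L$. ∎

## 6. Proof of the theorem

Take $T$ and $\varphi$ from Proposition 3. Replacing $T$ by $T\cap\varphi^{-1}(H^\flat)$, we may assume that $L=\varphi(T)$ lies in $H^\flat$. It has more than $2^{\aleph_0}$ elements, because $T$ is large and $\varphi$ is finite-to-one.

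**Step 1: making $\varphi$ injective on $T$.** The kernel of $\varphi|_T$ and the torsion of $H^\flat$ are finite. So the torsion subgroup of $T$ is finite, say of order $m$.

Write $mL=\bigcap_iS_i$ with $S_i$ definable and decreasing. By saturation $mL=\bigcap_i(S_i-S_i)$, so Lemma 5 shows that $mL$ is large in $L$. Hence $mT$ is large in $T$. It is also type-definable and torsion-free, so $\varphi$ is injective on it. Replace $T$ by $mT$ and $L$ by $mL$.

**Step 2: inverting $\varphi$ on a standard set.** Write $T=\bigcap_iT_i$ with $T_i$ definable and decreasing. By saturation there are $i\le j$ such that:

- $\varphi$ is injective on $T_i$;
- $T_j+T_j\subseteq T_i$;
- $\varphi(g+h)=\varphi(g)+\varphi(h)$ for all $g,h\in T_j$.

Let $\psi:\varphi(T_j)\to T_j$ be the inverse of $\varphi|_{T_j}$. It is definable and injective, and $\psi(x+y)=\psi(x)+\psi(y)$ whenever $x$, $y$ and $x+y$ lie in its domain.

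By saturation again, some definable $S\supseteq L$ satisfies $S-S\subseteq\varphi(T_j)$. Lemma 5, with $m=1$, gives a standard set $W\subseteq\varphi(T_j)$ that contains a large subgroup of $L$. Then $\psi(W)$ contains a large subgroup of $G$, so
$$\text{finitely many translates of }\psi(W)\text{ cover }G.\tag{2}$$
If $W$ is a standard set of the first kind, then $\psi$ is a definable isomorphism from $W$ onto a subgroup of finite index. This gives types 1–4, 6 and 7.

**Step 3: the annulus.** It remains to treat $W=\pi(A)$ with $A=A(n,\gamma)$. The map $\theta=\psi\circ\pi:A\to G$ is injective, and $\theta(uu')=\theta(u)+\theta(u')$ whenever $u,u',uu'\in A$. Lowering $\gamma$ to a multiple of $n$ by less than $n$ does not change $A$, so we may assume $\gamma=v(e)$ for some $e\in A$.

Every element of $\Omega=O(e)^n$ is uniquely of the form $e^js$ with $j\in\mathbb Z$, $s\in A$ and $0\le v(s)<\gamma$. Define
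$$\Theta(e^js)=j\theta(e)+\theta(s).$$
This map extends $\theta$. To see that it is a homomorphism, take two remainders $s,s'$. If $v(ss')<\gamma$, then $\Theta(ss')=\theta(s)+\theta(s')$ directly. Otherwise $ss'=e\cdot(s/e)s'$, and
$$\Theta(ss')=\theta(e)+\theta(s/e)+\theta(s')=\theta(s)+\theta(s').$$

By (2), the image of $\Theta$ has finite index in $G$. Also by (2), there are $j\ne j'$ such that $\Theta(e^{3j})$ and $\Theta(e^{3j'})$ lie in the same translate of $\theta(A)$. So $\ker\Theta$ contains an element $e^{3(j-j')}u/u'$ with $u,u'\in A$, and this element has nonzero valuation.

On the other hand, $\ker\Theta\cap A=\{1\}$, so the valuations of distinct elements of the kernel differ by more than $\gamma$. Every valuation in $\Omega$ is bounded by an integer multiple of $\gamma$. Hence the kernel has an element of least positive valuation, and division with remainder shows that this element generates the kernel.

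The generator lies in $P_n$, so write it as $b^n$. Then $v(b)>\mathbb Z$ and $\Omega=O(b)^n$. Thus $\Theta$ induces an isomorphism from $O(b)^n/\langle b^n\rangle$ onto a subgroup of finite index in $G$.

The fundamental domain $\{u\in P_n:0\le v(u)<nv(b)\}$ is covered by finitely many sets $e^jA$, and on each of them $\Theta(u)=j\theta(e)+\psi(\pi(e^{-j}u))$. So the isomorphism is definable, where in the Tate case we use the structure of $O_E$. This gives type 5 when $H=\mathbb G_m$, and type 8 when $H$ is a Tate curve. ∎

## References

[1] J. P. Acosta López, *One dimensional groups definable in the $p$-adic numbers*, J. Symbolic Logic 86 (2021), 801–816. Numbering refers to arXiv:1811.09854.

[2] J. P. Acosta López and M. Hils, *One-dimensional commutative groups definable in algebraically closed valued fields and in pseudo-local fields*, arXiv:2112.00430.

[3] L. Bélair, *Panorama of $p$-adic model theory*, Ann. Sci. Math. Québec 36 (2012).

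[4] D. Calegari, *scl*, MSJ Memoirs 20, 2009, §2.2.

[5] L. van den Dries, *Algebraic theories with definable Skolem functions*, J. Symbolic Logic 49 (1984), 625–629.

[6] E. Hrushovski and A. Pillay, *Groups definable in local fields and pseudo-finite fields*, Israel J. Math. 85 (1994), 203–262.

[7] W. Johnson and N. Yao, *Abelian groups definable in $p$-adically closed fields*, arXiv:2206.14364.

[8] A. Macintyre, *On definable subsets of $p$-adic fields*, J. Symbolic Logic 41 (1976), 605–610.

[9] S. Montenegro, A. Onshuus and P. Simon, *Stabilizers, NTP$_2$ groups with f-generics, and PRC fields*, J. Inst. Math. Jussieu 19 (2020).

[10] A. Pillay, *On fields definable in $\mathbb Q_p$*, Arch. Math. Logic 29 (1989), 1–7.

[11] A. Pillay and N. Yao, *A note on groups definable in the $p$-adic field*, Arch. Math. Logic 58 (2019). Numbering refers to arXiv:1807.09079.

[12] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

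[13] J. H. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Graduate Texts in Mathematics 151, Springer, 1994.

[14] P. Simon, *A Guide to NIP Theories*, Lecture Notes in Logic 44, Cambridge University Press, 2015.
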